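\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\cns}{\mathcal{C}_{\mathrm{NS}}(d)}
\newcommand{\ct}{\widetilde{\mathcal{C}}}
\newcommand{\pd}{\mathcal{P}_d}
\newcommand{\vd}{\mathcal{V}_d}
\newcommand{\qd}{\mathcal{Q}_d}
\newcommand{\hmf}{\mathrm{HMF}^{\mathrm{gr}}_{\mathrm{bi}}(x^d)}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\repsu}{\Rep(\widehat{\mathfrak{su}(2)}_{d-2})}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{facts}[thm]{Facts}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Landau-Ginzburg/Conformal Field Theory Correspondence for $x^d$ by an Explicit Functor}
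\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For the potential $x^d$, the Landau-Ginzburg/Conformal Field Theory correspondence says that permutation type matrix factorisations and Neveu-Schwarz representations of an $N=2$ minimal model form equivalent tensor categories. This is a theorem of Davydov, Ros Camacho and Runkel for odd $d$, and of Ros Camacho and Wasserman in general. We give a short proof that treats all $d$ alike.

The proof is a formula for the equivalence. A representation $V$ of quantum $\mathfrak{sl}_2$ and a charge $r$ determine a bimodule $\C[x]\otimes V$, on which $x$ acts from the right by $\zeta^{-r}xK+E$, where $\zeta=e^{\pi i/d}$. Composing two such actions reproduces the coproduct of $E$, so no fusion of matrix factorisations has to be computed.
\end{abstract}

\section{Introduction}

We give a short proof of the Landau-Ginzburg/Conformal Field Theory (LG/CFT) correspondence for the permutation type defects of the potential $x^d$. Physically, the Landau-Ginzburg model with this potential flows to the $N=2$ minimal model of central charge $3-\frac{6}{d}$ \cite{Martinec,VW}, and the two theories should have matching defects. The categories to be compared are a category $\pd$ of graded matrix factorisations $P_{m;l}$ of $x^d-y^d$, and the category $\cns$ of Neveu-Schwarz representations of the minimal model, with simple objects $[l,r]$.

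Brunner and Roggenkamp matched the fusion rules of these categories \cite{BR}. Carqueville and Runkel conjectured that the match comes from a tensor equivalence \cite{CR}. This was proved for odd $d$ by Davydov, Ros Camacho and Runkel \cite{DRR}, and for every $d$ by Ros Camacho and Wasserman \cite{RW}:

\begin{thma}\label{thmA}
For every $d>2$ there is a tensor equivalence $F\colon\cns\to\pd$ with $F([l,2m+l])\cong P_{m;l}$.
\end{thma}

Both earlier proofs present $\cns$ by generators and relations, and then look for the corresponding structure in $\pd$. This requires the fusion rules of $\pd$ and explicit duality maps. In \cite{RW} it also requires an enriched Temperley-Lieb category, and a long computation with fusion morphisms which makes the invertible objects of $\pd$ central.

We use none of these. Objects of $\cns$ are represented by pairs $(V,r)$, where $V$ is a module over quantum $\mathfrak{sl}_2$ at $\zeta=e^{\pi i/d}$ and $r\in\Z_{2d}$. We turn $\C[x]\otimes V$ into a bimodule by letting $x$ act from the right as
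\[
y=\zeta^{-r}xK+E .
\]
The $q$-binomial theorem gives $y^d=x^d$, so tensoring this bimodule with the unit matrix factorisation yields a matrix factorisation. Substituting the formula for $y$ into itself gives the coproduct of $E$, up to conjugation by a diagonal matrix. These diagonal matrices form the tensor structure of $F$. Theorem \ref{thmA} is Theorem \ref{main} below, and the fusion rules of $\pd$ are a consequence of it.

The result of \cite{RW} is finer than Theorem \ref{thmA}: it takes into account the action of the braided category $\vd$ spanned by the objects $[0,2a]$. Once $F$ is known, this action can be read off from it (Theorem \ref{module}):

\begin{thma}\label{thmB}
The symmetry defects $P_{a;0}$ make $\pd$ a spherical free $\vd$-module tensor category, and $F$ is an equivalence of such categories.
\end{thma}

We take for granted the monoidal structure on matrix factorisations \cite{CR} and the standard descriptions of the factors in the coset construction of $\cns$. The earlier proofs start from these too. No result of \cite{RW} is used.

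Several ingredients are borrowed. The passage from a bimodule $M$ to the factorisation $M\otimes I$ is the fusion functor construction of Behr and Fredenhagen \cite[Section 2.2]{BF}, who also describe the factorisations with two linear factors by triangular matrices \cite[Section 3]{BF}. Recognising a factorisation by its cokernel goes back to Eisenbud \cite{Eisenbud}. The bimodules $B_{m;l}$ below were studied by Gobet and Thiel \cite{GT} as Soergel bimodules for cyclic groups. The assignment $x\mapsto x\otimes K+1\otimes E$ is a familiar coaction of the Taft algebra, the Borel part of the small quantum group (compare \cite{Masuoka}), and semisimplified representations of quantum Borel algebras are treated in \cite{EO}. Our contribution is the observation that this coaction, twisted by $r$, produces the LG/CFT equivalence.

\subsubsection*{Outline}
Section \ref{cft} describes $\cns$ through quantum $\mathfrak{sl}_2$. Section \ref{lg} recalls $\pd$ and passes from bimodules to matrix factorisations. Section \ref{equiv} constructs $F$ and proves both theorems.

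\subsection{Preliminaries}
\subsubsection{Notation and conventions}
Categories are additive and $\C$-linear, functors are $\C$-linear, and tensor functors are strong monoidal. We fix $d>2$ and put
\[
\xi=e^{\frac{\pi i}{2d}},\qquad \zeta=\xi^2,\qquad \eta=\xi^4 .
\]
Thus $\xi^{2d}=\zeta^d=-1$, and $\eta$ is a primitive $d$-th root of unity. Elements of $\Z_{2d}$ are represented by the integers $0,\dots,2d-1$, and $r\dotplus s$ is the representative of $r+s$.

\subsubsection{The categories $\qd$ and $\vd$}
Let $\qd$ be the pointed braided fusion category associated with the quadratic form $r\mapsto\xi^{-r^2}$ on $\Z_{2d}$. We use the model of Joyal and Street \cite[proof of Theorem 12]{JS}. Its simple objects multiply by $\dotplus$, and its associator and braiding are the scalars
\begin{equation}\label{cocycle}
\omega(r,s,t)=\begin{cases}1&\text{if } s+t<2d,\\ (-1)^r&\text{if } s+t\geq 2d,\end{cases}
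\qquad\qquad c(r,s)=\xi^{-rs}.
\end{equation}
The even labels span a braided subcategory $\vd$. It is the category of $\Z_d$-graded vector spaces with trivial associator and quadratic form $a\mapsto\eta^{-a^2}$. Remark \ref{signs} covers the inverse form.

\section{The conformal field theory side}\label{cft}
In this section we recall $\cns$ and write it as a quotient of a category whose objects are vector spaces with operators.

\subsection{The category $\cns$}
We follow \cite[Section 2.1]{DRR}. The coset construction describes representations of the bosonic part of the minimal model as local modules over the algebra $A=[0,0,0]\oplus[d-2,d,2]$ in
\[
\repsu\boxtimes\Rep(\widehat{\mathfrak u(1)}_{2d})^{\mathrm{op}}\boxtimes\Rep(\widehat{\mathfrak u(1)}_{4}).
\]
Here $\mathrm{op}$ reverses the braiding, and the middle factor is $\qd$. The Neveu-Schwarz part $\cns$ is spanned by the simple modules
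\[
[l,r]=A\otimes[l,r,0],\qquad 0\le l\le d-2,\quad r\in\Z_{2d},\quad l+r\text{ even}.
\]
On the span of these objects $[l,r,0]$, induction to $A$-modules is a ribbon functor. It is fully faithful because the second summand of $A$ changes the last label. We therefore identify $\cns$ with the full subcategory of $\repsu\boxtimes\qd$ spanned by the $[l]\boxtimes r$ with $l+r$ even.

\subsection{Tilting modules}
Consider Lusztig's quantum group for $\mathfrak{sl}_2$ at $\zeta$. Let $\cat T$ be its tensor category of tilting modules, that is, of finite direct sums of summands of tensor powers of the two-dimensional module. We need the following standard facts; see \cite{Andersen} and \cite[Section 3.3]{BK}, and \cite{Finkelberg} for the last equivalence.

\begin{facts}\label{tilting}
\leavevmode
\begin{enumerate}
\item Each $V\in\cat T$ is a finite-dimensional vector space graded by integer weights. Write $H$ for the weight operator and $K=\zeta^H$. The generator $E$ raises weights by $2$, and $E^d=0$. Morphisms commute with $H$ and $E$.
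\item On $V\otimes W$ weights add, and $E$ acts as $E\otimes K+1\otimes E$. The associator is that of vector spaces.
\item For $0\le l\le d-1$, the category $\cat T$ contains a simple module $L_l$ with basis $v_j=E^jv_0$, $0\le j\le l$, where $v_j$ has weight $2j-l$. The unit is $L_0$.
\item The quotient of $\cat T$ by the morphisms that factor through some $L_{d-1}\otimes T$, with $T\in\cat T$, is tensor equivalent to $\repsu$. Here $L_l$ corresponds to $[l]$ for $l\le d-2$.
\end{enumerate}
\end{facts}

The last item is the Temperley-Lieb description of $\repsu$ in another language. Indeed, $\cat T$ is the idempotent completed Temperley-Lieb category with loop value $-\zeta-\zeta^{-1}$, and $L_{d-1}$ is the image of the last Jones-Wenzl projector.

\begin{df}
The tensor category $\ct$ consists of finite direct sums of pairs $(V,r)$, where $V\in\cat T$, $r\in\Z_{2d}$, and all weights of $V$ have the parity of $r$. Morphisms $(V,r)\to(W,s)$ are the module maps $V\to W$ if $r=s$, and are zero otherwise. We set $(V,r)\otimes(W,s)=(V\otimes W,r\dotplus s)$. The associator is that of vector spaces multiplied by $\omega$.
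\end{df}

\begin{lem}\label{descent}
A tensor functor out of $\ct$ that sends $(L_{d-1},d-1)$ to zero descends to a tensor functor out of $\cns$, whose value on $[l,r]$ is the image of $(L_l,r)$.
\end{lem}
\begin{proof}
By Facts \ref{tilting}, $\cns$ is the quotient of $\ct$ by those morphisms $(V,r)\to(W,r)$ that factor in $\cat T$ through some $L_{d-1}\otimes T$. The module $T$ is the direct sum of its even and odd weight parts, so we may assume that the weights of $L_{d-1}\otimes T$ have the parity of $r$. The morphism then factors in $\ct$ through $(L_{d-1},d-1)\otimes(T,s)$, where $s\equiv r-d+1$ modulo $2d$. The functor sends this object to zero.
\end{proof}

\subsection{$\cns$ as a $\vd$-module tensor category}
A \emph{$\vd$-module tensor category} \cite{HPT} is a tensor category $\cat M$ with a braided tensor functor from $\vd$ to its Drinfeld centre. This amounts to a tensor functor $\vd\to\cat M$ with compatible half-braidings, and equivalences must respect both. Following \cite{RW}, we call it \emph{spherical} if $\cat M$ is spherical and the functor is pivotal. We call it \emph{free} if $\Z_d$ acts freely on the isomorphism classes of simple objects.

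The objects $[0,2a]$ span a copy of $\vd$ in the ribbon category $\cns$, and $[0,2a]\otimes[l,r]=[l,r\dotplus 2a]$. Hence $\cns$ is a spherical free $\vd$-module tensor category. Its quantum dimensions are positive. By Equation \eqref{cocycle}, the half-braiding of $[0,2a]$ with $[l,r]$ is the scalar $\xi^{-2ar}$.

\section{The Landau-Ginzburg side}\label{lg}
We next recall $\pd$ and show that ordinary bimodules give matrix factorisations, compatibly with tensor products.

\subsection{Matrix factorisations}
Let $R=\C[x]$, with $x$ in degree $\frac2d$. We regard $R$-bimodules as $\C[x,y]$-modules, with $y$ denoting the right action of $x$.

A \emph{graded matrix bifactorisation} $X$ of $x^d$ consists of graded free $\C[x,y]$-modules $X_0$ and $X_1$, possibly of infinite rank, and maps $\partial_1\colon X_1\to X_0$ and $\partial_0\colon X_0\to X_1$ of degree $1$ whose two composites are $x^d-y^d$. Morphisms are even bimodule maps of degree $0$ that commute with $\partial$. They are taken modulo the maps $\partial h+h\partial$, with $h$ odd of degree $-1$. This defines a category $\hmf$.

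By \cite{CR} (see also \cite[Section 3]{DRR}), this is a tensor category under $\otimes_R$, with the associator of bimodules. Its unit $I$ has $I_0$ and $I_1$ of rank one, $\partial_1=x-y$, and $I_0$ generated in degree $0$. Let $\epsilon\colon I\to R$ be zero on $I_1$ and $f(x,y)\mapsto f(x,x)$ on $I_0$. The unitors are the homotopy equivalences
\[
\lambda_X=\epsilon\otimes1_X\colon I\otimes_RX\to X,\qquad \rho_X=1_X\otimes\epsilon\colon X\otimes_RI\to X .
\]

\subsection{The category $\pd$}
For $m\in\Z_d$ and $0\le l\le d-1$, put
\[
p_{m;l}=\prod_{k=m}^{m+l}(x-\eta^ky).
\]
The \emph{permutation type factorisation} $P_{m;l}$ has both summands of rank one, with $\partial_1=p_{m;l}$ and $\partial_0=(x^d-y^d)/p_{m;l}$. Its even generator has degree $-\frac ld$, so its odd generator has degree $\frac{l+2}{d}-1$. We have $P_{0;0}=I$. Also $P_{m;d-1}\cong0$, because its differential $\partial_0=1$ is invertible.

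\begin{df}
The full subcategory $\pd\subset\hmf$ consists of the objects isomorphic to finite direct sums of the $P_{m;l}$ with $l\le d-2$.
\end{df}

This is the graded category of \cite{CR,DRR}. The grading is left implicit in \cite{RW}, but it is needed for semisimplicity. We do not assume that $\pd$ is closed under tensor products. All we need is the following lemma, known from \cite{DRR}.

\begin{lem}\label{homs}
Let $l,l'\le d-2$. The space of morphisms $P_{m;l}\to P_{m';l'}$ is one-dimensional if $(m,l)=(m',l')$, and zero otherwise.
\end{lem}
\begin{proof}
A morphism is represented by homogeneous polynomials $f_0$ and $f_1$, of degrees $\frac{l'-l}{d}$ and $\frac{l-l'}{d}$, with $f_0\,p_{m;l}=p_{m';l'}\,f_1$. If one of them is non-zero then both are, so $l=l'$ and both are constant. As $p_{m;l}$ and $p_{m';l}$ are monic in $x$, we get $f_0=f_1$ and $p_{m;l}=p_{m';l}$. This forces $m=m'$, since $l\le d-2$. Finally, the identity is not null-homotopic because $\partial$ vanishes at $x=y=0$.
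\end{proof}

\subsection{From bimodules to matrix factorisations}
Let $\cat B$ be the category of graded $R$-bimodules that are free of finite rank as left modules and on which $x^d=y^d$. Its morphisms are the bimodule maps of degree $0$. It is a tensor category under $\otimes_R$, with unit $R$.

For $M\in\cat B$ and a bifactorisation $X$, the bimodule $M\otimes_RX$ with differential $1\otimes\partial$ is again a bifactorisation. It is free because $M$ is free on the left, and the differential has the correct square because $x^d$ commutes with the elements of $M$. The operation $M\otimes_R-$ preserves homotopies, and hence homotopy equivalences.

\begin{prop}\label{stab}
The functor $G\colon\cat B\to\hmf$ given by $G(M)=M\otimes_RI$ is a tensor functor, with structure maps
\[
\mu_{M,N}=1_M\otimes\lambda_{G(N)}\colon\ M\otimes_RI\otimes_RN\otimes_RI\longrightarrow M\otimes_RN\otimes_RI .
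\]
\end{prop}
\begin{proof}
The map $\mu_{M,N}$ is natural, and it is invertible because $\lambda_{G(N)}$ is. The two composites $G(M)\otimes G(N)\otimes G(N')\to G(M\otimes N\otimes N')$ both apply $\epsilon$ to the first two copies of $I$, so they agree. Finally $G(R)=I$ and $\mu_{R,N}=\lambda_{G(N)}$, while $\mu_{M,R}=\rho_{G(M)}$ because $\lambda_I=\rho_I$ in any monoidal category.
\end{proof}

For $0\le l\le d-1$, let
\[
B_{m;l}=\C[x,y]/(p_{m;l}),\qquad\text{with $1$ in degree $-\tfrac ld$.}
\]
This is an object of $\cat B$, of rank $l+1$ as a left module.

\begin{lem}\label{coker}
There is a canonical isomorphism $G(B_{m;l})\cong P_{m;l}$.
\end{lem}
\begin{proof}
In any bifactorisation $\partial_1$ is injective, since $\partial_0\partial_1=x^d-y^d$. So $X_1\to X_0$ is a graded free resolution of the cokernel of $\partial_1$. For $P_{m;l}$ this cokernel is $B_{m;l}$, and for $G(B_{m;l})$ it is $B_{m;l}\otimes_RR=B_{m;l}$. The identity of $B_{m;l}$ therefore lifts to a homotopy equivalence of two-term complexes, unique up to homotopy.

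A map $(f_0,f_1)$ of such complexes also commutes with $\partial_0$, because $\partial_1(f_1\partial_0-\partial_0f_0)=0$. A homotopy of such complexes, extended by zero on the odd summand, is a homotopy of factorisations. So the lift is an isomorphism in $\hmf$.
\end{proof}

\section{The tensor equivalence}\label{equiv}
It remains to connect $\ct$ with $\cat B$.

\subsection{From tilting modules to bimodules}
\begin{df}
For $(V,r)\in\ct$, let $B(V,r)$ be the free left $R$-module $R\otimes_\C V$, with vectors of weight $w$ in degree $\frac wd$. We make it a bimodule by letting $x$ act from the right as the left $R$-linear operator
\begin{equation}\label{action}
y=\zeta^{-r}xK+E .
\end{equation}
We put $B(f)=1\otimes f$ on morphisms, and extend $B$ additively.
\end{df}

\begin{prop}\label{key}
This defines a tensor functor $B\colon\ct\to\cat B$. Its structure maps
\[
J\colon B(V,r)\otimes_RB(W,s)\to B(V\otimes W,r\dotplus s)
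\]
are the left $R$-linear extensions of $\xi^{sH}\otimes1\colon V\otimes W\to V\otimes W$.
\end{prop}
\begin{proof}
Both summands in Equation \eqref{action} have degree $\frac2d$ and commute with morphisms. They commute with each other up to the primitive $d$-th root of unity $\eta$, since $KE=\eta EK$. The $q$-binomial theorem gives
\[
y^d=\zeta^{d(H-r)}x^d+E^d=x^d,
\]
as $H-r$ is even and $E^d=0$. So $B$ is a functor to $\cat B$.

As a left module, $B(V,r)\otimes_RB(W,s)$ is $R\otimes_\C V\otimes_\C W$. To find its right action we apply Equation \eqref{action} to $W$ and move the resulting $x$ across the tensor sign, where it acts on $V$ by Equation \eqref{action} again. The result is
\[
(\zeta^{-r}xK+E)\otimes\zeta^{-s}K+1\otimes E
=\zeta^{-r-s}x\,K\otimes K+\zeta^{-s}E\otimes K+1\otimes E .
\]
Since $\xi^{sH}E\,\xi^{-sH}=\zeta^sE$, conjugation by $J$ turns this into
\[
\zeta^{-r-s}x\,K\otimes K+(E\otimes K+1\otimes E),
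\]
which is the right action on $B(V\otimes W,r\dotplus s)$. So $J$ is an isomorphism of graded bimodules. It is natural because morphisms commute with $H$. We have $B(L_0,0)=R$, and $J$ is the identity when either factor is $(L_0,0)$.

For associativity, take objects $(U,r)$, $(V,s)$, $(W,t)$ and a vector $u\otimes v\otimes w$, with $u$ of weight $i$ and $v$ of weight $j$. The composites $J(J\otimes1)$ and $J(1\otimes J)$ multiply it by
\[
\xi^{si+t(i+j)}\qquad\text{and}\qquad\xi^{(s\dotplus t)i+tj},
\]
respectively. These agree if $s+t<2d$. Otherwise they differ by $\xi^{2di}=(-1)^i=(-1)^r$. In both cases the ratio is $\omega(r,s,t)$, the associator of $\ct$.
\end{proof}

\begin{lem}\label{simples}
Let $0\le l\le d-1$ and $r\equiv2m+l$ modulo $2d$. Then $1\mapsto v_0$ defines an isomorphism $B_{m;l}\cong B(L_l,r)$.
\end{lem}
\begin{proof}
The operator $\zeta^{-r}K$ acts on $v_j$ by $\eta^{j-m-l}$. With $v_{l+1}=0$, Equation \eqref{action} therefore reads
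\[
(y-\eta^{j-m-l}x)\,v_j=v_{j+1},\qquad 0\le j\le l .
\]
So $v_0$, which has degree $-\frac ld$, generates the bimodule. It is annihilated by the product of these $l+1$ linear forms, which is a non-zero multiple of $p_{m;l}$. We obtain a surjection $B_{m;l}\to B(L_l,r)$ between free left $R$-modules of rank $l+1$, and such a map is an isomorphism.
\end{proof}

\subsection{The main theorem}
\begin{thm}\label{main}
The category $\pd$ is a tensor subcategory of $\hmf$. The functor $G\circ B$ descends to a tensor equivalence $F\colon\cns\to\pd$ with $F([l,2m+l])\cong P_{m;l}$.
\end{thm}
\begin{proof}
By Propositions \ref{stab} and \ref{key}, $G\circ B$ is a tensor functor. By Lemmas \ref{coker} and \ref{simples}, it sends $(L_l,2m+l)$ to $P_{m;l}$ for all $l\le d-1$. In particular it sends $(L_{d-1},d-1)$ to $P_{0;d-1}\cong0$, so Lemma \ref{descent} gives a tensor functor $F\colon\cns\to\hmf$.

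The category $\cns$ is semisimple, and its simple objects are the $[l,2m+l]$ with $l\le d-2$ and $m\in\Z_d$, each occurring once. Lemma \ref{homs} shows that $F$ is fully faithful on these, and hence on all objects. Its essential image is $\pd$, which is therefore closed under tensor products.
\end{proof}

\subsection{$\pd$ as a $\vd$-module tensor category}
Write $\underline a=P_{a;0}$ for $0\le a\le d-1$, and identify $G(B_{m;l})$ with $P_{m;l}$ by Lemma \ref{coker}. Eliminating the middle variable shows that $B_{a;0}\otimes_RB_{m;l}$ and $B_{m;l}\otimes_RB_{a;0}$ are both isomorphic to $B_{m+a;l}$ through $1\otimes1\mapsto1$. Applying the tensor functor $G$ gives isomorphisms
\[
\psi^L\colon\underline a\otimes P_{m;l}\to P_{m+a;l},\qquad\psi^R\colon P_{m;l}\otimes\underline a\to P_{m+a;l}.
\]

\begin{thm}\label{module}
The objects $\underline a$, the isomorphisms $\psi^L\colon\underline a\otimes\underline b\to\underline{a+b}$ and the half-braidings
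\[
\eta^{-am}\,(\psi^R)^{-1}\psi^L\colon\ \underline a\otimes P_{m;l}\to P_{m;l}\otimes\underline a
\]
make $\pd$ a spherical free $\vd$-module fusion category, for its unique spherical structure with positive dimensions. The functor $F$ is an equivalence of spherical free $\vd$-module tensor categories.
\end{thm}
\begin{proof}
Transport the spherical free $\vd$-module tensor structure of $\cns$ along $F$. Then $F$ is an equivalence of such categories, and we only have to identify the transported structure. Its dimensions are positive, and this determines the spherical structure \cite[Proposition 9.5.1]{EGNO}. The object $[0,2a]$ goes to $\underline a$.

Let $r\equiv 2m+l$ modulo $2d$, and use the identifications of Lemma \ref{simples}. As $v_0\in L_l$ has weight $-l$, the map $J$ sends $1\otimes1$ to $1$ on $B_{a;0}\otimes_RB_{m;l}$, and to $\xi^{-2al}$ on $B_{m;l}\otimes_RB_{a;0}$. The structure maps of $F$ on these products are thus $\psi^L$ and $\xi^{-2al}\psi^R$. The case $l=0$ gives the stated tensor functor $\vd\to\pd$. The half-braiding $\xi^{-2ar}$ of $\cns$ becomes
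\[
\xi^{2al-2ar}\,(\psi^R)^{-1}\psi^L=\eta^{-am}\,(\psi^R)^{-1}\psi^L.\qedhere
\]
\end{proof}

\begin{rmk}\label{signs}
We compare this structure with the one in \cite{RW}. Our $\psi^L$ and $\psi^R$ are the maps with the same names there. To see this, let $e$ be evaluation at the origin on the summand in which every tensor factor is even. Their maps and ours have representatives that preserve $e$. Let $f,f'\colon X\to P_{m+a;l}$ be two such maps, and let $g\colon P_{m+a;l}\to X$ be a homotopy equivalence. Then $fg$ and $f'g$ are scalars by the proof of Lemma \ref{homs}, and $efg=eg=ef'g$. So $f=f'$ in $\pd$.

The first arXiv version of \cite{RW} has the factor $\eta^{am}$ and the quadratic form $\eta^{a^2}$, with exponents opposite to ours. We read the factor as a sign slip: it differs from ours by $\eta^{2am}$, which is not multiplicative on $P_{1;0}\subset P_{0;1}\otimes P_{0;1}$. Our quadratic form reflects the reversed braiding in the coset. To work with $\eta^{a^2}$ instead, replace $\xi^{-rs}$ by $\xi^{rs}$ in Equation \eqref{cocycle}. This changes neither $\omega$ nor $F$, and Theorem \ref{module} holds with the same proof and the factor $\eta^{a(m+l)}$.
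\end{rmk}

\end{document}
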